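# A global Torelli theorem for open complete intersections and complements of hyperplane sections

Claude

*Autonomous unpublished manuscript*

**Contents**

§0. Introduction
§1. The two highest weights of the middle cohomology
§2. Recovering the Jacobians
§3. Reconstruction from the boundary curves
§4. Hodge version of the Torelli theorem
§5. Tate version of the Torelli theorem
§6. Implication for Beilinson's Hodge conjecture
References

## §0. Introduction

Torelli's theorem says that every isomorphism between the polarized Hodge structures of two curves comes, up to sign, from an isomorphism of the curves. In higher dimension the main tool for such questions has been the Jacobian ring. It gives the infinitesimal and generic Torelli theorems for hypersurfaces ([Gri], [Do], [V]). Asakura and Saito extended it to open complete intersections. They obtained infinitesimal Torelli results [AS1] and proved Beilinson's Hodge and Tate conjectures for general members of a family [AS2]. These arguments differentiate along a family, so their global conclusions leave out the special members.

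In this paper we prove an algebraicity theorem that has no exceptional set. We show that Torelli's theorem, in the strong form just stated, holds for all open complete intersections with a sufficiently large boundary. It also holds for an arbitrary smooth projective variety of positive sectional genus, once sufficiently many hyperplane sections are removed.

To be precise, let $X\subset\mathbb P^n$ be a smooth connected complex projective variety of dimension $m\ge2$. Let $Z=\bigcup_{j=1}^sZ_j$ be a simple normal crossing divisor with smooth components $Z_j\in|\mathcal O_X(e_j)|$, $e_j\ge1$. Write $Z_I=\bigcap_{j\in I}Z_j$. When $|I|=m-1$ this is a connected curve, which we denote by $C_I$. We call $U=X\setminus Z$ **admissible** if $s\ge m+2$ and every $C_I$ has positive genus.

For admissible $U$ the divisor $K_X+Z$ is ample, since $K_X(m+1)$ is globally generated. Thus $X$ is the Proj of the log canonical ring of $U$, and every isomorphism of admissible varieties extends to the pairs $(X,Z)$.

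Our invariant is the integral mixed Hodge structure
$$T(U)=\operatorname{Im}\big(H^m(U,\mathbb Z(m))\to H^m(U,\mathbb Q(m))/W_{-2}\big).$$
It has weights $-1$ and $0$, and both graded pieces carry canonical polarizations (§1). Let $\operatorname{Isom}(T(U),T(U'))$ be the set of isomorphisms preserving these polarizations.

Let $\epsilon$ be the sum of the $s-m+2$ smallest $e_j$, and put $e=\operatorname{lcm}(e_1,\dots,e_{m+2})$. We consider two conditions.

**(A)** $H_1(X,\mathbb Z)=0$, every $e_j$ is less than $\epsilon$, and the image of $X$ under $|\mathcal O_X(e)|$ is set-theoretically defined by forms of degree less than $\epsilon/e$.

**(B)** All $e_j=1$ and $s>4m^2\delta^4D$. Here $\delta=\deg X$, and $D$ is the exponent of the discriminant group of the lattice $\ker(H_1(C_I,\mathbb Z)\to H_1(X,\mathbb Z))$.

The number $D$ depends only on $X\subset\mathbb P^n$, because the smooth linear curve sections form a connected family.

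**Theorem (0-1)** (Hodge version). *Let $U$ and $U'$ be admissible of dimension $m$, and assume that $U$ satisfies (A) or (B). Then*
$$\{\pm1\}\times\operatorname{Isom}(U,U')\to\operatorname{Isom}(T(U),T(U')),\qquad(\pm1,\phi)\mapsto\pm\phi_*$$
*is bijective. In particular, if $H^m(U,\mathbb Z)$ and $H^m(U',\mathbb Z)$ are isomorphic as graded-polarized mixed Hodge structures, then $(X,Z)\cong(X',Z')$.*

When $H_1(X,\mathbb Z)=0$, the structure $T(U)$ is the Hodge realization of a 1-motive $u:\Lambda\to A=\prod_I\operatorname{Jac}(C_I)$, where $\Lambda=\operatorname{Gr}^W_0T(U)$.

**Theorem (0-2)** (Tate version). *Let $U$ and $U'$ be admissible of dimension $m$, with $X,Z_j,X',Z'_j$ defined over a finitely generated field $k\subset\mathbb C$. Assume that $U$ satisfies (A), that $H_1(X',\mathbb Z)=0$, and that $u(\Lambda)$ is Zariski dense in $A$. Let $\hat f:T(U)\otimes\hat{\mathbb Z}\to T(U')\otimes\hat{\mathbb Z}$ be a $\operatorname{Gal}(\bar k/k)$-equivariant isomorphism which preserves the weights and polarizations and carries $\Lambda$ onto $\Lambda'$. Then $\hat f=\pm\phi_*$ for a unique $k$-isomorphism $\phi:U\to U'$.*

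We add some comments on these statements.

(i) Let $X$ be a complete intersection of multidegree $(d_1,\dots,d_r)$. Then (A) holds if $\epsilon>\max(2e,\ d_{\max}+e-1,\ e_{\max})$. For hyperplane sections this means $s\ge d_{\max}+m-1$. This bound is sharp for the invariant $T(U)$ (Rem. (4-1)).

(ii) For any $X$ with $H_1(X,\mathbb Z)=0$, it is enough to remove $m+2$ divisors of the same large degree, because high Veronese images are cut out by quadrics.

(iii) Nothing is assumed about the Hodge numbers or the deformations of $X$. For instance, $X$ may be a surface of general type with $p_g=q=0$, whose own Hodge structure has no moduli. Some condition on the genus is needed, since the cohomology of a hyperplane arrangement complement in $\mathbb P^m$ is a sum of Tate structures.

(iv) The idea of recovering a variety from extension classes goes back to Carlson ([C1], [C2]), who treated singular curves and certain singular surfaces. The Torelli problem for logarithmic pairs was studied by Usui [U], and a global theorem for Looijenga pairs is proved in [GHK]. For projective complete intersections, a Torelli theorem up to finite ambiguity is given in [JL]. Topaz [T] recovers a function field from the Hodge structures on $H^1$ of all its open models together with cup products. Th. (0-1) uses a single finitely generated group and recovers the variety biregularly.

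(v) Th. (0-1) proves that Hodge *isomorphisms* are algebraic. It does not settle Beilinson's conjectures for all open complete intersections. In that direction we prove only the elementary Prop. (6-1), which treats classes with small residues on every member of a family.

The paper is organized as follows. In §1 we compute $T(U)$ integrally. In §2 we recover the individual Jacobians $\operatorname{Jac}(C_I)$ from it. This is the main difficulty for irregular $X$, where only a sublattice of $\bigoplus H_1(C_I)$ is visible. In §3 we recover $(X,Z)$ from the curve $\bigcup C_I$. The two theorems are proved in §4 and §5, and §6 concerns Beilinson's conjecture.

## §1. The two highest weights of the middle cohomology

Throughout, $U$ is admissible and homology has integer coefficients. The letters $I$ and $J$ denote subsets of $\{1,\dots,s\}$ with $m-1$ and $m$ elements respectively. The finite set $Z_J$ is a very ample divisor on a curve of positive genus, so
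$$N_J:=\#Z_J\ge3.$$
The points of the sets $Z_J$ with $J\supset I$ are called the *marked points* of $C_I$.

Let $E=\mathbb Z^s$ with basis $\varepsilon_1,\dots,\varepsilon_s$. For a set of indices $S$, let $\varepsilon_S\in\bigwedge^{|S|}E$ be the product in increasing order. Let $\partial$ be contraction with the linear form $\varepsilon_j\mapsto1$. The complex $(\bigwedge^\bullet E,\partial)$ is exact.

Put $H_I=H_1(C_I)$. The map $p_I:H_I\to H_1(X)$ is surjective by the Lefschetz theorem. Let $P_I$ be its kernel.

**Definition (1-1).** Put $\tilde L=\bigoplus_IH_I\,\varepsilon_I$ and $\tilde\Lambda=\bigoplus_JH_0(Z_J)\,\varepsilon_J$. Define
$$L=\ker\big(\tilde L\to H_1(X)\otimes{\textstyle\bigwedge^{m-2}}E\big),\qquad \gamma\,\varepsilon_I\mapsto p_I(\gamma)\otimes\partial\varepsilon_I,$$
$$\Lambda=\ker\big(\tilde\Lambda\to{\textstyle\bigwedge^{m-1}}E\big),\qquad x\,\varepsilon_J\mapsto\partial\varepsilon_J.$$
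We polarize $L$ by the sum of the intersection forms, and $\Lambda$ by the form for which the $x\,\varepsilon_J$ are orthonormal. Write $\mathrm{pr}_I:L\to H_I$ for the projection. For $\lambda\in\Lambda$ write $(1\otimes\partial)\lambda=\sum_I\lambda_I\varepsilon_I$. Thus $\lambda_I$ is a divisor of degree zero on $C_I$.

**Proposition (1-1).** *Iterated residues give isomorphisms $W_{-1}T(U)\cong L$ and $\operatorname{Gr}^W_0T(U)\cong\Lambda$. Each $\mathrm{pr}_I$ is surjective. The pushout of the extension $T(U)$ along $\mathrm{pr}_I$ has class*
$$\Lambda\to\operatorname{Jac}(C_I),\qquad\lambda\mapsto[\lambda_I].$$

*Proof.* Let $C_I^\circ$ be $C_I$ minus its marked points. There is an extension
$$0\to H_I\to H^1(C_I^\circ,\mathbb Z(1))\to\{\text{degree zero divisors on the marked points}\}\to0,$$
whose class is the Abel–Jacobi map ([D, III, 10.3]). The residues
$$\operatorname{Res}_I:H^m(U,\mathbb Z(m))\to H^1(C_I^\circ,\mathbb Z(1))$$
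are morphisms of mixed Hodge structures. By the description of the weight filtration in [D, II, 3.2], they are jointly injective on $T(U)$, and $W_{-1}T(U)$ consists of the classes with no residues at the points of the $Z_J$.

If a class has point residues $\lambda\in\tilde\Lambda$, then its residue on $C_I^\circ$ has divisor $\lambda_I$, after a normalization of signs depending only on $m$. This shows that $\operatorname{Gr}^W_0T(U)\subset\Lambda$ and gives the assertion about pushouts.

Next let $\sum\gamma_I\varepsilon_I$ come from $W_{-1}T(U)$, and let $|K|=m-2$. Take the residue of the class on the surface $Z_K$. The Gysin sequence shows that $\sum_{I\supset K}\pm\gamma_I$ maps to zero in $H^3(Z_K\setminus F)$, where $F$ is the finite set of marked points on $Z_K$. The group $H_1(Z_K)=H^3(Z_K)$ injects into $H^3(Z_K\setminus F)$. Hence $W_{-1}T(U)\subset L$.

For the opposite inclusions put $U_S=X\setminus\bigcup_{j\in S}Z_j$. A class coming from $U_S$ has residues only along strata indexed by subsets of $S$. A smooth affine variety has no integral cohomology above its dimension. Successive Gysin sequences therefore show that
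$$\operatorname{Res}_K:H^m(U_S)\to H^{m-|K|}\Big(Z_K\setminus\bigcup_{j\in S\setminus K}Z_j\Big)\quad\text{is surjective for }K\subsetneq S.\tag{1-1}$$
We apply this in four ways.

(a) Take $K=I$ and $S=I\cup\{v\}$. For each $\gamma\in H_I$ we obtain an element of $W_{-1}T(U)$ with $I$-component $\gamma$. Its other components are indexed by subsets of $S$ containing $v$. In particular $\mathrm{pr}_I$ is surjective.

(b) Take $S=I$ and $|K|=m-2$. Since $H_1(Z_K)=H_1(X)$, the image of $H^2(Z_K\setminus C_I)\to H_I$ is $P_I$. Hence $P_I\varepsilon_I\subset W_{-1}T(U)$.

Fix $v$. If an element of $L$ has components only at sets $I\ni v$, then the coefficient of $\varepsilon_{I\setminus v}$ in the defining equation of $L$ shows that its $I$-component lies in $P_I$. So the elements in (a) and (b) generate $L$.

(c) Take $S=J$ and $K=I\subset J$. We obtain $(x-y)\varepsilon_J\in\operatorname{Gr}_0^WT(U)$ for all $x,y\in Z_J$.

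(d) Take $|S|=m+1$ and $K=J\subset S$. We obtain an element of $\operatorname{Gr}_0^WT(U)$ whose $J$-component is a single point. Its vector of degrees in $\bigwedge^mE$ is a cycle supported in $S$, so it equals $\pm\partial\varepsilon_S$.

The $\partial\varepsilon_S$ generate $\ker\partial$, so the elements in (c) and (d) generate $\Lambda$. ∎

We call the elements $(x-y)\varepsilon_J$ with $x\ne y$ in $Z_J$ the *roots*. If $|S|=m+1$, $\partial\varepsilon_S=\sum_{J\subset S}c_J\varepsilon_J$ and $x_J\in Z_J$, we call $\sum c_Jx_J\varepsilon_J$ a *simplex*. Roots and simplices generate $\Lambda$.

Primes will refer to a second admissible variety $U'$ of dimension $m$.

**Lemma (1-1).** *Let $f:\Lambda\to\Lambda'$ be an isometry. Then $s=s'$. There are unique bijections $J\mapsto J'$ and $\sigma:Z_J\to Z'_{J'}$, and unique signs $\eta_J$, such that*
$$f((x-y)\varepsilon_J)=\eta_J(\sigma x-\sigma y)\varepsilon_{J'}\qquad(x,y\in Z_J).$$

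*Proof.* Since $m\ge2$, we have $\partial\varepsilon_{J_1}\ne\pm\partial\varepsilon_{J_2}$ for $J_1\ne J_2$. So the roots are exactly the vectors of square $2$ in $\Lambda$. They form a root system with one component of type $A_{N_J-1}$ for each $J$. For $N\ge3$ the automorphism group of $A_{N-1}$ is $\{\pm1\}\times\mathfrak S_N$. Finally $\binom sm=\binom{s'}m$ gives $s=s'$. ∎

## §2. Recovering the Jacobians

The aim of this section is the following result.

**Theorem (2-1).** *Assume that $U$ satisfies (A) or (B), and let $f\in\operatorname{Isom}(T(U),T(U'))$. For every $I'$ there are an index set $I$ and an isomorphism $g:H_I\to H'_{I'}$ of polarized Hodge structures such that $\mathrm{pr}'_{I'}\circ f=g\circ\mathrm{pr}_I$ on $L$.*

A polarized Hodge structure of weight $-1$ carries its positive definite Hodge metric. For a linear map $g$ of Euclidean spaces we put $\|g\|^2=\operatorname{tr}(gg^*)$. If $g$ is a morphism of Hodge structures, then $g^*$ is also its adjoint for the polarizations.

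**Lemma (2-1).** *Let $B$ be the first homology of a curve of positive genus, and let $\beta$ be its rank.*

1. *Let $M$ be a polarized integral Hodge structure whose discriminant group is killed by $D$. Every non-zero morphism $g:M\to B$ satisfies $\|g\|^2\ge1/D$.*
2. *A surjective morphism $g:\tilde L\to B$ with $\|g\|^2<\beta+1$ is the projection onto one $H_I$ followed by a polarized isomorphism.*

*Proof.* (1) The endomorphism $Dgg^*$ is integral and has positive trace.

(2) The lattice $\tilde L$ is unimodular, so $gg^*$ is an integral positive definite endomorphism of $B$. Its trace is at most $\beta$ and its determinant is at least $1$. By the inequality of arithmetic and geometric means, $gg^*=1$. So $g^*$ embeds $B$ isometrically, and the image is an orthogonal direct summand because $B$ is unimodular. A principally polarized abelian variety has a unique decomposition into indecomposable factors, and Jacobians of smooth curves are indecomposable ([CG, §3]). Hence the image is one of the $H_I$. ∎

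*Proof of Th. (2-1).* Put $B=H'_{I'}$, $\beta=\operatorname{rank}B$ and $h=\mathrm{pr}'_{I'}\circ f:L\to B$. The map $h$ is surjective. It is an isometric embedding followed by an orthogonal projection, so
$$\|h\|^2\le\beta.\tag{2-1}$$
By Lem. (2-1)(2) it suffices to extend $h$ to an integral morphism $\tilde h:\tilde L\to B$ with $\|\tilde h\|^2<\beta+1$. Under (A) we have $L=\tilde L$, and there is nothing to do.

Assume (B). We construct $\tilde h$ by coning from a well chosen vertex, as in the proof of coboundary expansion for the simplex [MW].

By Lem. (1-1), the curve $C'_{I'}$ has a very ample divisor of degree $\delta$. Hence $\beta\le(\delta-1)(\delta-2)$, and so
$$s>4m^2\beta(\beta+1)D.\tag{2-2}$$

Put $V=H_1(X,\mathbb R)$. The polarization of $H^1(C_I)$ restricts on $H^1(X)$ to the form $\int_Xa\wedge b\wedge c_1(\mathcal O(1))^{m-1}$, which is independent of $I$. Thus one Hodge metric on $V$ gives orthogonal decompositions $H_{I,\mathbb R}=P_{I,\mathbb R}\oplus V$ for all $I$. It follows that
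$$\tilde L_{\mathbb R}=\bigoplus_IP_{I,\mathbb R}\,\varepsilon_I\oplus\big(V\otimes{\textstyle\bigwedge^{m-1}}E\big),\qquad L_{\mathbb R}=\bigoplus_IP_{I,\mathbb R}\,\varepsilon_I\oplus(V\otimes\ker\partial).$$
We shall use the identity $\partial\partial^*+\partial^*\partial=s$.

*Step 1: choice of a vertex.* Let $\Sigma$ be the set of $I$ with $h(P_I\varepsilon_I)\ne0$. By (2-1) and Lem. (2-1)(1), $|\Sigma|\le\beta D$.

For each $J$ define $b_J:V\to B_{\mathbb R}$ by $b_J(\gamma)=h(\gamma\otimes\partial\varepsilon_J)$. The operator norm of $\partial$ is at most $\sqrt s$, so $\sum_J\|b_J\|^2\le s\beta$.

Suppose that $J$ contains no member of $\Sigma$. Lift a class $\gamma\in H_1(X)$ to each $H_I$ with $I\subset J$. The signed sum of these lifts lies in $L$. It differs from $\gamma\otimes\partial\varepsilon_J$ by an element of $\bigoplus_{I\subset J}P_{I,\mathbb R}\,\varepsilon_I$, on which $h$ vanishes. Hence $b_J\circ p_I:H_I\to B$ is an integral morphism. By Lem. (2-1)(1), either $b_J=0$ or $\|b_J\|^2\ge1$.

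Call $J$ *bad* if it contains a member of $\Sigma$ or if $b_J\ne0$. There are at most $\beta(D+1)s$ bad sets. If $J$ is not bad, then $h$ vanishes on
$$L_J=L\cap\bigoplus_{I\subset J}H_I\,\varepsilon_I.$$
By (2-2), at least $s/2$ indices lie in no member of $\Sigma$. One of these, say $v$, lies in at most
$$c=2m\beta(D+1)\le4m\beta D$$
bad sets.

*Step 2: the extension.* Let $v\notin I$. By the proof of Prop. (1-1), the map $\mathrm{pr}_I:L_{I\cup v}\to H_I$ is surjective, and its kernel lies in $\bigoplus_{I_1\ni v}P_{I_1}\varepsilon_{I_1}$. The map $h$ kills this kernel by the choice of $v$. So it induces an integral morphism $h_I:H_I\to B$. For $v\in I$ put $h_I=0$.

Let $\tilde h=\sum_Ih_I:\tilde L\to B$. It agrees with $h$ on each $L_{I\cup v}$. These subgroups generate $L$, so $\tilde h$ extends $h$. At most $c$ of the $h_I$ are non-zero.

*Step 3: the norm.* The orthogonal complement of $L_{\mathbb R}$ in $\tilde L_{\mathbb R}$ is $V\otimes\operatorname{Im}\partial^*$, and $\partial^*/\sqrt s$ is a partial isometry. By the Cauchy–Schwarz inequality,
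$$\|\tilde h\|^2-\|h\|^2=\frac1s\sum_{|K|=m-2}\Big\|\sum_{I\supset K}\pm h_I|_V\Big\|^2\le\frac{c(m-1)}s\,\|\tilde h\|^2.$$
By (2-2) we have $cm/s<1/(\beta+1)$. Together with (2-1), this gives $\|\tilde h\|^2<\beta+1$. ∎

## §3. Reconstruction from the boundary curves

Let $C=\bigcup_IC_I$ with its reduced structure. It is connected. At a marked point it is analytically the union of the coordinate axes in $\mathbb C^m$. So a morphism out of $C$ is the same as a family of morphisms out of the $C_I$ which agree at the marked points.

**Lemma (3-1).** *The restriction $H^0(X,\mathcal O(t))\to H^0(C,\mathcal O(t))$ is bijective for $t<\epsilon$.*

*Proof.* We use the standard induction for star configurations (cf. [GHM]). Let $\mathcal I_c$ be the ideal sheaf of the union of the strata of codimension $c$, where $0\le c\le m-1$. Thus $\mathcal I_0=0$. We claim the following for $c\ge1$ and any number $s\ge c-1$ of components: if $t$ is less than the sum of the $s-c+1$ smallest $e_j$, then $H^i(X,\mathcal I_c(t))=0$ for $i\le m-c$. The case $c=m-1$ proves the lemma.

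If $s=c-1$, then $\mathcal I_c=\mathcal O_X$ and $t<0$, so Kodaira vanishing applies. If $s\ge c$, local coordinates give an exact sequence
$$0\to\mathcal J_c(t-e_s)\to\mathcal I_c(t)\to\mathcal K_{c-1}(t)\to0.$$
Here $\mathcal J_\bullet$ and $\mathcal K_\bullet$ are the corresponding ideal sheaves for $Z_1,\dots,Z_{s-1}$ on $X$ and on $Z_s$ respectively. By induction on $s$, the outer terms have no cohomology in degrees $\le m-c$. ∎

**Proposition (3-1).** *Assume that $U$ satisfies (A) or (B) and that $s=s'$. Let $\psi:C\to C'$ be an isomorphism with $\psi(C_I)=C'_I$ for all $I$. Then $\psi$ extends to a unique isomorphism $\phi:X\to X'$ with $\phi(Z_j)=Z'_j$ for all $j$.*

*Proof.* A variety of degree $\delta$ is set-theoretically defined by forms of degree $\le\delta$. So the last two requirements of (A) also hold under (B).

The map $\psi$ carries $Z_J$ onto $Z'_J$, and $N_J=\deg X\cdot\prod_{j\in J}e_j$. Hence $e'_j=\rho e_j$ for a single $\rho\in\mathbb Q_{>0}$. It follows that $e'=\rho e$ and $\epsilon'=\rho\epsilon$. Let $G_j$ and $G'_j$ be equations of $Z_j$ and $Z'_j$.

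*Step 1: $\psi^*\mathcal O(e')\cong\mathcal O(e)$.* For $i\le m+2$ put $g_i=G_i^{e/e_i}$ and $g'_i=(G'_i)^{e/e_i}$. The open sets $V_i=C\setminus Z_i$ cover $C$. The sections $g_i$ and $\psi^*g'_i$ trivialize the two bundles on $V_i$.

Consider the unit
$$c_{ij}=\frac{\psi^*(g'_i/g'_j)}{g_i/g_j}$$
on $V_i\cap V_j$. On each complete curve $C_I$ with $i,j\notin I$ it has trivial divisor, so it is constant there. Since $s\ge m+2$, the set $V_i\cap V_j$ is connected and all triple intersections are non-empty. So the $c_{ij}$ are constants satisfying $c_{ij}c_{jl}=c_{il}$, and they form a coboundary.

*Step 2: $X\cong X'$.* The image of $X$ under $|\mathcal O(e)|$ is not the whole projective space, since otherwise some $C_I$ would be a line. So it has a non-trivial defining equation, and $e<\epsilon$. By Lem. (3-1) and Step 1,
$$H^0(X,\mathcal O(e))=H^0(C,\mathcal O(e))\cong H^0(C',\mathcal O(e'))=H^0(X',\mathcal O(e')).$$
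We may therefore embed $X$ and $X'$ in one projective space in such a way that $\psi$ is the identity.

A form of degree less than $\epsilon/e=\epsilon'/e'$ that vanishes on $X$ vanishes on $C'$. By Lem. (3-1) it then vanishes on $X'$. These forms define $X$, so $X'\subset X$. The dimensions agree, so $X'=X$.

*Step 3: $Z_j=Z'_j$.* The two divisors are numerically equivalent. They are in fact linearly equivalent. Under (A) this follows from $H_1(X)=0$, and under (B) both are hyperplane sections.

The ratio $G'_j/G_j$ has trivial divisor on each $C_I$ with $j\notin I$. So it is a non-zero constant $c$ on the connected set $C\setminus Z_j$. On the other curves $C_I$ both sections vanish. Hence $G'_j-cG_j$ vanishes on $C$. Since $e_j<\epsilon$, it is zero by Lem. (3-1).

Finally, an automorphism of $X$ that preserves each $Z_j$ and fixes $C$ pointwise acts by a scalar on $H^0(X,\mathcal O(e))=H^0(C,\mathcal O(e))$. It is therefore the identity. ∎

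## §4. Hodge version of the Torelli theorem

In this section we prove Th. (0-1). We need a combinatorial fact.

**Lemma (4-1).** *Let $1\le k\le s-2$. A pair of permutations of the $k$-subsets and of the $(k+1)$-subsets of $\{1,\dots,s\}$ that preserves inclusion is induced by a permutation of $\{1,\dots,s\}$.*

*Proof.* This is clear for $k=1$, so let $k\ge2$. Call two $k$-sets adjacent if they lie in a common $(k+1)$-set. Consider the maximal families of pairwise adjacent $k$-sets that do not all lie in one $(k+1)$-set. Each of them consists of all $k$-sets containing a given $(k-1)$-set, and every $(k-1)$-set occurs. We obtain a compatible permutation of the $(k-1)$-sets and conclude by induction. ∎

Now let $f\in\operatorname{Isom}(T(U),T(U'))$.

*Step 1: matching the components.* Let $J\mapsto J'$ be as in Lem. (1-1), and let $I'\mapsto I$ and $g$ be as in Th. (2-1). Since $f$ respects extension classes, Prop. (1-1) gives
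$$g[\lambda_I]=[(f\lambda)_{I'}]\quad\text{in }\operatorname{Jac}(C'_{I'})\qquad(\lambda\in\Lambda).\tag{4-1}$$
Distinct points on a curve of positive genus are not linearly equivalent. So for a root $\lambda=(x-y)\varepsilon_J$ we have $[\lambda_I]\ne0$ exactly when $I\subset J$. By (4-1), $I\subset J$ is equivalent to $I'\subset J'$.

Each $I'$ is the intersection of the sets $J'$ containing it. Hence $I'\mapsto I$ is injective, and so bijective. By Lem. (4-1) we may renumber the $Z'_j$ so that $I'=I$ and $J'=J$.

*Step 2: the signs.* Let $\lambda=\sum_{J\subset S}c_Jx_J\varepsilon_J$ be a simplex. It has square $m+1$. Pairing with the roots shows that, for $J\subset S$, the $J$-component of $f\lambda$ is
$$\eta_Jc_J\,\sigma x_J+a_J\sum_{z\in Z'_J}z\qquad(a_J\in\mathbb Z).$$
This has square $1$ if $a_J=0$, and square at least $N_J-1\ge2$ otherwise. There are $m+1$ such $J$, so
$$f\lambda=\sum_{J\subset S}\eta_Jc_J\,\sigma x_J\,\varepsilon_J.$$
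As $f\lambda$ lies in $\Lambda'$, the signs $\eta_J$ with $J\subset S$ are equal. Varying $S$, we see that all $\eta_J$ are equal. After replacing $f$ by $-f$ if necessary, $f$ is induced on $\Lambda$ by $\sigma$.

*Step 3: the curves.* Every difference of two marked points of $C_I$ is $\pm\lambda_I$ for a root or a simplex $\lambda$. So (4-1) gives
$$g[x-y]=[\sigma x-\sigma y]$$
for all marked points $x,y\in C_I$.

By Torelli's theorem for curves ([M, Th. 12.1]), we have $g=\pm\psi_{I*}$ for an isomorphism $\psi_I:C_I\to C'_I$. The plus sign can be chosen if $C_I$ is elliptic or hyperelliptic. In the remaining case, the minus sign would give $\psi_Ix+\sigma x\sim\psi_Iy+\sigma y$. These divisors of degree two would then be equal for all marked $x,y$, which is impossible with three marked points. Hence $g=\psi_{I*}$, and
$$\psi_Ix+\sigma y\sim\psi_Iy+\sigma x.\tag{4-2}$$

In genus one, compose $\psi_I$ with a translation so that it agrees with $\sigma$ at one marked point. By (4-2) it then agrees with $\sigma$ at all of them.

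In higher genus, suppose that $\psi_Ix\ne\sigma x$ for some marked $x$. Then the two sides of (4-2) are different divisors for every marked $y\ne x$. So $C'_I$ is hyperelliptic, and every such $\sigma y$ is the hyperelliptic conjugate of $\psi_Ix$. This is again impossible with three marked points.

Thus $\psi_I=\sigma$ on the marked points, and the $\psi_I$ glue to an isomorphism $C\to C'$.

*Step 4: conclusion.* By Prop. (3-1), this isomorphism extends to $\phi:(X,Z)\to(X',Z')$. The maps $f$ and $\phi_*$ agree on $L$ and on $\Lambda$. Their difference is a morphism of Hodge structures $\Lambda\to L'$, which vanishes by weights. This proves surjectivity.

For injectivity, suppose that $\pm\phi_*$ is the identity of $T(U)$ for an automorphism $\phi$. Its action on the roots shows that $\phi$ preserves every $Z_J$, and hence every $Z_j$. By Lem. (1-1) the sign is $+$ and $\phi$ fixes the marked points. It also acts trivially on each $H_I$, so it is the identity on $C$. By Prop. (3-1), $\phi=\mathrm{id}$. ∎

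*Remark (4-1).* Let $X=\{F_1=\dots=F_r=0\}$ be a complete intersection with all $d_i\ge2$ and $d_r=d_{\max}$. Let all $e_j=1$, and suppose that $s\le d_r+m-2$. Choose a form $R$ of degree $d_r-(s-m+2)$ that does not vanish on $X$, and replace $F_r$ by
$$F_r+\tau RG_1\cdots G_{s-m+2}.$$
For small $\tau$ this gives distinct smooth varieties $X_\tau$ and admissible varieties $U_\tau$. Every $I$ meets $\{1,\dots,s-m+2\}$, so $C$ and $T(U_\tau)$ are independent of $\tau$.

An isomorphism $U_\tau\to U_{\tau'}$ is projective linear. It is determined by its restriction to $C$, because $C$ is connected and spans $\mathbb P^n$. Since $\operatorname{Aut}(C)$ is finite, each isomorphism class occurs for only finitely many $\tau$. So $T(U)$ does not determine $U$ in this range.

## §5. Tate version of the Torelli theorem

In this section we prove Th. (0-2). The argument combines Faltings' theorem with Kummer theory, as in the Tate conjecture for 1-motives (cf. [J]).

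Choose a finite extension $k_1/k$ over which all marked points of $C$ and $C'$ are rational. We have $L=H_1(A)$ and $L'=H_1(A')$. Apply the residue description of §1 to étale cohomology. It shows that the extension of Galois modules $T(U)\otimes\hat{\mathbb Z}$ is the Kummer class of $u:\Lambda\to A(k_1)$, and similarly for $U'$.

Let $f_0:\Lambda\to\Lambda'$ be induced by $\hat f$. By Faltings' theorem [F], the restriction of $\hat f$ to $L\otimes\hat{\mathbb Z}$ is an element
$$\hat g\in\operatorname{Hom}_{k_1}(A,A')\otimes\hat{\mathbb Z}.$$
The group $A'(k_1)$ is finitely generated, and the Kummer map embeds $A'(k_1)\otimes\hat{\mathbb Z}$ in $H^1(k_1,L'\otimes\hat{\mathbb Z})$. Hence
$$\hat g\circ u=u'\circ f_0\quad\text{in }\operatorname{Hom}(\Lambda,A'(k_1))\otimes\hat{\mathbb Z}.$$

Consider the homomorphism of finitely generated groups
$$\operatorname{Hom}_{k_1}(A,A')\to\operatorname{Hom}(\Lambda,A'(k_1)),\qquad g\mapsto g\circ u.$$
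Its cokernel injects into its profinite completion. So $u'\circ f_0=g\circ u$ for an actual homomorphism $g:A\to A'$. The displayed map is injective because $u(\Lambda)$ is Zariski dense, and it remains injective after tensoring with $\hat{\mathbb Z}$. Hence $g=\hat g$.

Thus $(f_0,g)$ is a polarized isomorphism of 1-motives. By Th. (0-1), its Hodge realization is $\pm\phi_*$ for a unique $\phi$. That theorem also shows that $\operatorname{Isom}(U,U')$ is finite, so $\phi$ is defined over $\bar k$.

The difference between $\hat f$ and $\pm\phi_*$ is a map $\Lambda\otimes\hat{\mathbb Z}\to L'\otimes\hat{\mathbb Z}$ that is equivariant for an open subgroup of the Galois group. It vanishes, because $A'$ has finite torsion over every finite extension of $k$. So $\phi_*$ is Galois equivariant. By uniqueness, $\phi$ is defined over $k$. ∎

*Remark (5-1).* The density hypothesis holds if the $\operatorname{Jac}(C_I)$ are geometrically simple and pairwise non-isogenous, and each $C_I$ has two marked points whose difference is non-torsion. This is the case for the generic choice of the $Z_j$ on a given $X$ with $H_1(X)=0$. Indeed, moving $Z_i$ gives Zariski dense symplectic monodromy on $H_I$ for $i\in I$ and fixes the other curves. Moreover, two points of $Z_J$ form a generic pair on $C_I$ for $I\subset J$.

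## §6. Implication for Beilinson's Hodge conjecture

The description in §1 also gives information on Beilinson's conjecture at the points excluded in [AS2, Th. (0-1)].

Let $X$ be a complete intersection of multidegree $(d_1,\dots,d_r)$ with $r\ge1$. Suppose that the hypersurfaces $\{G_j=0\}$ form a simple normal crossing divisor in $\mathbb P^n$. Put $\mathbf e=\sum e_j$ and $t_j=G_j^{e_s}/G_s^{e_j}$.

**Proposition (6-1).** *Let $\omega\in H^m(U,\mathbb Z(m))$ be a class lying in $F^mH^m(U,\mathbb C)$. Suppose that its residues at the marked points have absolute value at most $N$, where $2N\mathbf e<\min_i d_i$. Then $\omega$ is a rational combination of the classes of the symbols $\{t_{j_1},\dots,t_{j_m}\}\in CH^m(U,m)$.*

*Proof.* Let $\lambda\in\Lambda$ be the image of $\omega$. By Prop. (1-1), $\lambda_I=\operatorname{div}(\varphi)$ for a rational function $\varphi$ on $C_I$. Put $G=\prod_{j\notin I}G_j$. The sections $\varphi G^N$ and $\varphi^{-1}G^N$ are regular. Since $C_I$ is projectively normal, they are restrictions of forms $P$ and $Q$.

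The form $PQ-G^{2N}$ vanishes on $C_I$ and has degree less than every $d_i$. So it vanishes on
$$Y_I=\{G_i=0\ \text{for all } i\in I\}\subset\mathbb P^n.$$
The variety $Y_I$ has dimension $r+1\ge2$, and each $G_j$ with $j\notin I$ cuts out an irreducible divisor on it. The divisor of $P$ on $Y_I$ is therefore a combination of these divisors. Restricting to $C_I$, we find that the coefficients of $\lambda$ are constant on each $Z_J$.

The elements of $\Lambda_{\mathbb Q}$ with this property form a space isomorphic to $\ker\partial\subset\bigwedge^mE_{\mathbb Q}$, which has dimension $\binom{s-1}m$. The residues of the symbols with $j_1<\dots<j_m<s$ lie in this space and are linearly independent ([AS2, Lem. (2-1)]). So they span it. Finally, a rational class in $F^m$ with no point residues lies in $W_{2m-1}H^m(U,\mathbb Q)$, and is therefore zero. ∎
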